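\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\eu}{\operatorname{eu}}
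\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title{Reidemeister Torsion, Cyclotomic Units\\ and\\
Splitting Waldhausen's Rigid Tube Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Attaching a handle to a half-space along the unit sphere of a linear
subspace defines Waldhausen's rigid tube map $BO\to\cT$. This map is
known to be injective on homotopy groups. We prove that it has a
\emph{left inverse} after $p$-completion, for $p=2$ and for every prime
satisfying the Kummer--Vandiver conjecture. These include all regular
primes and all primes below $2^{31}$. The left inverse is built from a
Reidemeister torsion with values in real $K$-theory. We compute this
torsion on the finite subgroups of a maximal torus, where it is given by
cyclotomic units.

The same invariant applies to variational bifurcation with any number of
parameters. If no critical points bifurcate from the trivial branch,
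then the $KO$-index of the Hessians has finite order, and this order is
divisible by none of the above primes. Primes violating the
Kummer--Vandiver conjecture, if there are any, are not covered.
\end{abstract}

\tableofcontents

\section{Introduction}

A family of nondegenerate critical points determines a vector bundle,
formed by the negative spaces of the Hessians. It also determines a
bundle of manifolds, formed by the sublevel sets just above the critical
value. This paper is about recovering the first bundle from the second.

\subsection{Background and Motivations}

The homotopy type of the sublevel sets retains only the spherical
fibration of the vector bundle, that is, its image under the
$J$-homomorphism. Here are two settings in which one wants more.

\subsubsection{Two problems.}

{\bf Example A. (Tubes)} Waldhausen \cite{Wa} considered the space $\cT$
of stable \emph{tubes}, which are half-spaces with one trivial handle
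attached. The linear handles define the rigid tube map $r:BO\to\cT$,
through which $J$ factors. Is a stable vector bundle over a finite
complex determined by its family of tubes? More strongly, does $r$ split?

\medbreak\noindent
{\bf Example B. (Bifurcation)} Let $f_\lambda$ be a family of
functionals having $0$ as a critical point, with Fredholm Hessians. With
one parameter, nonzero spectral flow forces other critical points to
branch off from $0$ \cite{FPR}. With several parameters, the spectral
flow is replaced by an index in $KO^1$. Does every nonzero index force
bifurcation?

\subsubsection{Earlier work.}

B\"okstedt \cite{Bo} proved that $r$ is a rational equivalence. Together
with the known behavior of $J$, this makes $r$ injective on homotopy
groups. Abouzaid, Courte, Guillermou and Kragh \cite{ACGK} deduced that
the stable Gauss map of a nearby Lagrangian vanishes on homotopy groups.
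The rational statement can also be obtained from higher torsion, whose
value on a sphere bundle is a nonzero multiple of the Pontryagin
character in each positive degree; see \cite{Ig,BDKW,Go}. Rognes
\cite{R1} showed that the closely related Hatcher--Waldhausen map is
$8$-connected at the prime $2$. The Whitehead spectrum of a point, which
measures the difference between tubes and spherical fibrations, has been
analyzed at odd primes by Rognes \cite{R2} and Blumberg--Mandell
\cite{BlM}.

For Example B, the criterion of Portaluri and Waterstraat \cite{PW} uses
the spectral flow along paths in the parameter space. The recent
criterion in \cite{Fam} uses the image of a family spectral flow under $J$.

Homotopy groups, rational cohomology and $J$ together still miss many
classes of finite order; see Example \ref{ex}. We answer the questions
in both examples affirmatively, apart from possible torsion at primes
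where the Kummer--Vandiver conjecture fails.

\subsection{Torsion with Values in $K$-Theory}

\subsubsection{The method.}

Let $E\to X$ be a smooth bundle whose fibers have the homology of a
sphere. The chain complexes of the fibers define a map from $X$ to the
algebraic $K$-theory of $\Q$. We compose it with a map to $\Sigma KO_p$
which depends on a pair of complex conjugations of $\Qb$. The composite
is null for two reasons: the fibers are smooth manifolds, and their
homology is standard. Comparing the two null-homotopies gives a class
$\theta(E)\in KO_p^0(X)$.

For a finite structure group, $\theta$ is computed by classical
equivariant Reidemeister torsion. The finite subgroups of a torus suffice
to determine $\theta$ on all linear bundles. The answer is a $p$-adic
combination of Adams operations whose coefficients are Kummer classes of
the numbers $1-e^{2\pi ia/p^r}$. The hypothesis on $p$ lets us choose the
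two conjugations so that this combination is invertible.

\subsubsection{Sources of the ingredients.}

The class $\theta$ is a version of the smooth torsion of Dwyer, Weiss and
Williams \cite{DWW}. Mapping algebraic $K$-theory to Galois fixed points
of topological $K$-theory is the idea behind \'etale $K$-theory
\cite{DF}. B\"okstedt used a map of this kind at the prime $2$, and our
argument at that prime is a relative of his. Building higher classes from
cyclotomic units is due to Soul\'e \cite{So}; its topological form, using
finite subgroups of the circle, is due to B\"okstedt, Hsiang and Madsen
\cite{BHM}. The doubling construction in \S\ref{doubling} is adapted from
\cite{ACGK}.

\subsubsection{Outline.}

Section 2 states the results. Section 3 derives them from a general
detection theorem, Theorem \ref{detect}. Sections 4 and 5 construct
$\theta$, and section 6 computes it and proves Theorem \ref{detect}.

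\subsection{Notation and Conventions}

\begin{itemize}\itemsep -1pt
\item A subscript $p$ denotes $p$-completion \cite{BK}. On finite pairs,
$KO_p^*=KO^*\otimes\Z_p$. For connected $X$ we identify $[X,BO_p]$ with
$KO_p^0(X)$ modulo constants. Complexification is denoted by $c$.
\item $BO_p^{\leq m}$ is the $m$-th Postnikov stage of $BO_p$.
\item $K(R)$ is the algebraic $K$-theory spectrum of a ring $R$.
\item A \emph{smooth bundle} has as fiber a compact smooth manifold,
possibly with boundary, and as structure group its diffeomorphism group.
Corners are rounded without mention, equivariantly if a group acts.
\item $D(V)$ and $S(V)$ are the unit disc and sphere of $V$, and $I=[0,1]$.
\item $\Gr_{k,l}$ is the Grassmannian of $k$-planes in $\R^{k+l}$. The
map $\Gr_{k,l}\to BO$ is an isomorphism on $\pi_i$ for $i<\min(k,l)$.
\item $\Qb\subset\C$ is the field of algebraic numbers, and
$F\subset\Qb$ is the subfield generated by all roots of unity.
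\end{itemize}

\section{Statements of Main Results.}

We first define the objects in Examples A and B.

\subsection{The Space of Tubes.}

Use coordinates $(x,w)$ on $\R^{k+l}\times\R$. The \emph{rigid tube} of
$V\in\Gr_{k,l}$ is the union of $\{w\leq0\}$ with a thin tubular
neighborhood of the upper unit hemisphere of $V\oplus\R$. A \emph{tube}
is the image of a rigid tube under a compactly supported isotopy. Let
$\cT_{k,l}$ be the space of tubes. The maps $\Gr_{k,l}\to\cT_{k,l}$ are
compatible with stabilization in $k$ and $l$, and their colimit is the
rigid tube map $r:BO\to\cT$ \cite{Wa,ACGK}.

Intersecting with a large ball turns a family of tubes over a finite
complex into a smooth bundle. We shall need only the following property
of the compact manifold obtained from a rigid tube.

\begin{definition}
A \emph{model tube} of type $(k,l)$ is an $O(k)\times O(l)$-manifold
obtained from $D(\R^k\oplus\R^l\oplus\R)$ by equivariantly attaching the
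handle $D(\R^k)\times D(\R^l\oplus\R)$ along
$S(\R^k)\times D(\R^l\oplus\R)$. The associated bundle over
$\Gr_{k,l}=O(k+l)/(O(k)\times O(l))$ is a \emph{model bundle}.
\end{definition}

A model tube is homotopy equivalent to $S^k$.

\subsection{The Index of a Family of Hessians.}\label{index}

Let $\Lambda$ be a connected finite polyhedron, $A\subset\Lambda$ a
nonempty subpolyhedron, and $\cH$ a real separable Hilbert space. Let
$f_\lambda$, $\lambda\in\Lambda$, be $C^2$ functions on a neighborhood of
$0\in\cH$ which, with their first two derivatives, are jointly continuous
in $(\lambda,u)$. Assume that
\begin{itemize}\itemsep -1pt
\item $\nabla f_\lambda(0)=0$ for all $\lambda$;
\item the Hessian $L_\lambda$ at $0$ is Fredholm for all $\lambda$, and
invertible for $\lambda\in A$.
\end{itemize}
A parameter $\lambda_*$ is a \emph{bifurcation point} if $(\lambda_*,0)$
is a limit of pairs $(\lambda,u)$ with $u\neq0$ and
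$\nabla f_\lambda(u)=0$.

Adding a fixed nondegenerate quadratic form in new variables does not
change the bifurcation points. We may thus assume that $L_\lambda$ lies
in the space $\cF$ of self-adjoint Fredholm operators with essential
spectrum of both signs. This space classifies $KO^1$ \cite{AtSi}, and the
subspace $\cF^\times$ of invertible operators is contractible by Kuiper's
theorem. Hence $L:(\Lambda,A)\to(\cF,\cF^\times)$ defines
\[
\ind L\in KO^1(\Lambda,A).
\]
If the original Hessians have finite Morse index, then $\ind L=0$ exactly
when their negative bundle over $A$ extends stably over $\Lambda$.

\subsection{Statement of the Main Results}

\begin{definition}
A prime $p$ is a \emph{Vandiver prime} if it does not divide the class
number of $\Q(\cos(2\pi/p))$.
\end{definition}

The prime $2$ and all regular primes are Vandiver primes, as are all
primes below $2^{31}$ \cite{HHO}. The Kummer--Vandiver conjecture asserts
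that every prime is one.

\begin{theorem}\label{thmA}
For every Vandiver prime $p$ there is a map $\cT\to BO_p$ whose composite
with the rigid tube map is homotopic to the $p$-completion $BO\to BO_p$.
\end{theorem}

\begin{corollary}
Let $\xi,\xi':X\to BO$ be stable vector bundles over a finite complex,
with $r\xi\simeq r\xi'$. Then $\xi-\xi'$ has finite order, and no
Vandiver prime divides this order.
\end{corollary}

Indeed, $\xi-\xi'$ vanishes in $KO^0(X)\otimes\Z_p$ for each such prime.

\begin{theorem}\label{thmB}
Suppose a family as in \S\ref{index} has no bifurcation point. Then
$\ind L$ has finite order, and no Vandiver prime divides this order.
\end{theorem}

\begin{example}\label{ex}
Let $A=S^3\cup_q e^4$, so that $\widetilde{KO}(A)=\Z/q$. Let $\xi$ be the
pull-back of $24$ times the generator of $\widetilde{KO}(S^4)$. It is
rationally trivial, and $J(\xi)=0$ because $J(S^4)=\Z/24$. It is trivial
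on every sphere mapping to $A$: the pull-back has finite order and is a
multiple of $24$, whereas the torsion in $\pi_*BO$ has order $2$.
However, $\xi\neq0$ when $q\nmid24$.

Take $q=5$, $16$ or $37$. Then the family of rigid tubes of $\xi$ is
stably nontrivial. Moreover, let $\Lambda$ be the cone on $A$. Every
family of functions on $\R^N$ as in \S\ref{index} whose negative bundle
over $A$ is stably $\xi$ has a bifurcation point.
\end{example}

\begin{remarks}
(a) If $\ind L=0$, then $L$ is homotopic rel $A$ to an invertible family,
and invertible Hessians exclude bifurcation. So, granting the
Kummer--Vandiver conjecture, Theorem \ref{thmB} is the best possible
criterion depending only on the homotopy class of $L$.

(b) We do not remove the hypothesis on $p$, nor do we prove it necessary.
It is used only in Lemma \ref{choice}.
\end{remarks}

\section{Main Theorems from a General Detection Theorem.}

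From now on, $p$ is a fixed Vandiver prime.

\subsection{Proof of Theorem \ref{thmA}, Assuming Theorem \ref{detect}.}

A \emph{$(k,l)$-bundle} is a smooth bundle over a CW complex whose fibers
have dimension $k+l+1$ and the integral homology of $S^k$.

\begin{theorem}[General Detection Theorem]\label{detect}
Let $k,l\geq6$, with $k$ odd. To each $(k,l)$-bundle $E\to X$ one can
assign a class $\Theta(E)\in[X,BO_p]$, invariant under isomorphism and
natural under pull-back, with the following property. For any model
bundle, $\Theta:\Gr_{k,l}\to BO_p$ induces isomorphisms
\[
\pi_i(\Gr_{k,l})\otimes\Z_p\longrightarrow\pi_i(BO_p),
\qquad 0<i<\min(k,l).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmA}]
Replace $r$ by an inclusion of CW complexes. For a finite subcomplex
$X\subset\cT$, let $R_X\subset[X,BO_p]$ consist of the classes that
restrict to the completion map on $X\cap BO$. This is a closed subset of
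a finitely generated $\Z_p$-module, hence compact.

It is also nonempty. Let $m=\dim X$. Up to homotopy, $(X,X\cap BO)$ maps
to $(\cT_{k,l},\Gr_{k,l})$ for some $k,l>m+6$ with $k$ odd. This gives a
$(k,l)$-bundle $E$ over $X$. By Theorem \ref{detect}, the map
$\Theta:\Gr_{k,l}\to BO_p^{\leq m}$ is the canonical map followed by a
self-equivalence $\phi$ of $BO_p^{\leq m}$. Since
$[X,BO_p]=[X,BO_p^{\leq m}]$, the class $\phi^{-1}\Theta(E)$ lies in $R_X$.

The inverse limit of the $R_X$ is therefore nonempty. Any compatible
family of classes on the finite subcomplexes comes from a class on $\cT$
\cite{Ad}, and $[BO,BO_p]$ injects into the corresponding limit because
the groups involved are compact. This gives the required map.
\end{proof}

\subsection{From Isolated Critical Points to Tubes.}\label{doubling}

\begin{lemma}\label{tubes}
Let $Y$ be a finite complex. Let $g_y$, $y\in Y$, be a $C^2$-continuous
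family of $C^2$ functions on the ball $\{|x|\leq R\}\subset\R^N$, each
having $0$ as its only critical point. Suppose the Hessians at $0$ are
nondegenerate over a subcomplex $Y'$. Then there is a smooth bundle
$E\to Y$ of fiber dimension $N+1$ with the following property. Over each
component of $Y'$, it is the pull-back of a model bundle under the map
sending $y$ to the negative space of the Hessian.
\end{lemma}

\begin{proof}
Normalize $g_y(0)=0$. Choose a smooth radial function $\rho$ supported in
$\{|x|<R\}$ and equal to $1$ for $|x|\leq R/2$. Choose a smooth radial
$\psi:\R^N\to[-1,1]$ equal to $-1$ for $|x|\leq R/4$ and to $1$ for
$|x|\geq R/2$. By compactness, there is $\delta>0$ with
$\delta|\nabla\psi|<|\nabla g_y|$ for $R/4\leq|x|\leq R/2$ and all $y$. Set
\[
G_y(x,w)=\rho(x)g_y(x)+\delta\bigl(w^3/3+\psi(x)w\bigr).
\]
At a critical point $w^2=-\psi(x)$. Thus $|x|<R/2$, $|w|\leq1$, and
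$\nabla g_y+\delta w\nabla\psi=0$. By the choice of $\delta$, the only
solutions are $(0,\pm1)$, with critical values $\mp2\delta/3$.

So $0$ is a regular value of every $G_y$. It remains so after $\rho g_y$
is slightly mollified. The sets $\{G_y\leq0\}$ agree with $\{w\leq0\}$
outside a fixed compact set. By isotopy extension, their intersections
with a large cylinder $\{|x|\leq2R,\ |w|\leq C\}$ form a smooth bundle
$E$. Up to isomorphism, $E$ does not depend on the small choices made.
Applying the construction over $Y\times I$ shows that it is also
unchanged by deformations of $g$ satisfying the hypotheses.

Over $Y'$, deform $g_y$ through $t^{-2}g_y(tx)$ to its quadratic part.
Then deform the eigenvalues to reach $|x_+|^2-|x_-|^2$, where $x_\pm$ are
the components in the positive and negative spaces. The bundle is now
pulled back from some $\Gr_{k,l}$, and $G_y$ is invariant under
$O(k)\times O(l)$. A very low sublevel set of $G_y$ is the region under
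an invariant graph, so its part in a large cylinder is a linear disc.
Between that level and $0$ lies the single critical point $(0,1)$, with
negative space $\R^k$ and positive space $\R^l\oplus\R$. The gradient is
vertical along $|x|=2R$. Equivariant Morse theory \cite{Wm} shows that
the fiber is a model tube.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}, Assuming Theorem \ref{detect}.}

Suppose there is no bifurcation point. We show that $\ind L$ vanishes in
$KO_p^1(\Lambda,A)$.

\subsubsection{The space of parametrices.}

Fix an involution $Q\in\cF^\times$ and orthonormal bases of its two
eigenspaces. Let $\cH_n\cong\R^{2n}$ be the span of the first $n$ vectors
of each basis. Let $\mathcal K$ be the space of compact self-adjoint
operators. The map
\[
\GL(\cH)\times\mathcal K\to\cF,\qquad
(N,K)\mapsto (N^{-1})^*(Q+K)N^{-1}
\]
is a fiber bundle \cite[\S2]{FPR}. Its pull-back under $L$ is
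\[
\pi:P=\{(\lambda,N)\mid N^*L_\lambda N-Q\in\mathcal K\}\to\Lambda .
\]
The bundle $\GL(\cH)\times\{0\}\to\cF^\times$ has contractible total
space and base, hence weakly contractible fibers. So $P$ has a section
$s$ over $A$ along which $N^*L_aN=Q$. We identify $A$ with $s(A)$. The
map $L\pi$ factors through the pair of contractible spaces
$(\GL(\cH)\times\mathcal K,\GL(\cH)\times\{0\})$, so
\begin{equation}\label{pullback}
\pi^*\ind L=0\quad\text{in }KO^1(P,A).
\end{equation}

Fix $a_0\in A$. The map $N\mapsto N^*L_{a_0}N$ is a weak equivalence from
the fiber of $P$ over $a_0$ to the space of invertible operators $Q+K$.
The latter is the usual restricted Grassmannian model of $\Z\times BO$.
Its components are labelled by the relative Morse index. The involutions
of relative index $0$ which agree with $Q$ on $\cH_n^\perp$ form a copy
of $\Gr_{n,n}$, and its inclusion is the standard map to $BO$.

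\subsubsection{Finite dimensional reduction.}\label{reduce}

Let $Y\to P$ be a map from a finite complex. For $y\mapsto(\lambda,N)$,
put $f_y=f_\lambda\circ N$, with Hessian $Q+K_y$. The $K_y$ form a compact
family of compact operators. So for all large $n$, the compressions of
$Q+K_y$ to $\cH_n^\perp$ are uniformly invertible.

For small $x\in\cH_n$, the implicit function theorem then gives a unique
small $z_y(x)\in\cH_n^\perp$ with $\nabla f_y(x+z_y(x))\in\cH_n$. Put
$g_y(x)=f_y(x+z_y(x))$. Then $\nabla g_y(x)=\nabla f_y(x+z_y(x))$, so
$g_y$ is a continuous family of $C^2$ functions. As there is no
bifurcation, $0$ is their only critical point in a fixed small ball.
Lemma \ref{tubes} now gives a smooth bundle $E\to Y$.

If $y$ lies over $A$, the Hessian of $g_y$ is the Schur complement of the
compression of $Q+K_y$. It is nondegenerate, and its index is $n$ plus
the relative Morse index of $Q+K_y$.

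Apply this to a path in $P$ with ends over $A$. The model tubes at the
two ends are diffeomorphic, so the relative indices agree. Consequently
the component $P_0$ of $s(a_0)$ contains $s(A)$, and it meets the fiber
over $a_0$ exactly in the component of relative index $0$. Thus
$P_0\to\Lambda$ is a fibration with fiber $BO$.

\subsubsection{Conclusion.}

Let $m=\dim\Lambda+6$ and $Z=BO_p^{\leq m}$. Lift $\Gr_{m+1,m+1}$ to the
fiber of $P_0$ over $a_0$. The space $P_0$ has a CW model with finite
skeleta. We can therefore choose a finite complex $Y$ containing $A$ and
$\Gr_{m+1,m+1}$, and an $(m+1)$-connected map $Y\to P_0$ extending the
given maps on them.

Apply \S\ref{reduce} with $n$ large and odd. Since $Y$ is connected, $E$
is an $(n,n)$-bundle. It is trivial over $A$, and over $\Gr_{m+1,m+1}$ it
is the restriction of a model bundle. The map $\Theta(E):Y\to Z$ extends
over $P_0$, because $\pi_iZ=0$ for $i>m$.

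Let $\hat P\to\Lambda$ be the fiberwise $p$-completion of $P_0$
\cite{BK}. The map $P_0\to\hat P$ is a mod $p$ homology equivalence.
Hence $\Theta$ extends over $\hat P$, and (\ref{pullback}) also holds in
$KO_p^1(\hat P,A)$. By Theorem \ref{detect}, the restriction
$BO_p\to Z$ of $\Theta$ to a fiber is an isomorphism on $\pi_i$ for
$i\leq m$. So the homotopy fibers of
\[
(\pi,\Theta):\hat P\longrightarrow\Lambda\times Z
\]
are $m$-connected.

The map $\Theta|_A$ is null-homotopic, so it extends to some
$\phi:\Lambda\to Z$. Lift $(\mathrm{id},\phi)$, up to homotopy rel $A$,
to a map $\hat s:\Lambda\to\hat P$ extending $s$. Then
\[
\ind L=\hat s^*\pi^*\ind L=0\quad\text{in }KO_p^1(\Lambda,A).
\]
This holds for every Vandiver prime, which proves the theorem. \qed

\section{A Map from $K(\Q)$ to Real $K$-Theory.}

\subsection{Two Complex Conjugations.}

For $g\in\Gal(\Qb/F)$, the Kummer character $\kappa_g:F^\times\to\Z_p$ is
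defined by
\[
g(u^{1/p^r})=e^{2\pi i\kappa_g(u)/p^r}\,u^{1/p^r}\qquad(r\geq1).
\]
It is a homomorphism in both $g$ and $u$, and it vanishes on roots of unity.

Let $c_1$ be complex conjugation on $\Qb$, and let $c_2=gc_1g^{-1}$ for
some $g\in\Gal(\Qb/\Q)$. Both invert every root of unity, so
$\sigma=c_1c_2$ fixes $F$. Write $\kappa=\kappa_\sigma$ and
$\omega_r=e^{2\pi i/p^r}$.

Define a $\Z_p$-valued measure $\mu$ on $\Z_p$ by
\begin{equation}\label{measure}
\mu(a+p^r\Z_p)=
\begin{cases}
\kappa(1-\omega_r^a)&\text{if }p^r\nmid a,\\
-\kappa(p^r)&\text{if }p^r\mid a.
\end{cases}
\end{equation}
Additivity follows from $\prod_{\zeta^p=1}(1-\zeta z)=1-z^p$ and
$\prod_{\zeta^p=1,\,\zeta\neq1}(1-\zeta)=p$. Put
\[
m_j=\frac12\int_{\Z_p}a^{2j}\,d\mu(a),\qquad j\geq1 .
\]

\begin{lemma}\label{choice}
One can choose $c_2$ so that every $m_j$ is a unit of $\Z_p$.
\end{lemma}

\begin{proof}
\emph{The case $p=2$.} Choose $g$ with $g(\sqrt2)=-\sqrt2$. Then $c_2$
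fixes $g(2^{1/4})=\pm i\,2^{1/4}$ and sends $i$ to $-i$. Hence
$\sigma(2^{1/4})=-2^{1/4}$, which says that $\kappa(\sqrt2)$ is odd.
Modulo $4$, the function $a^{2j}$ is the indicator function of the odd
numbers. Therefore
\[
2m_j\equiv\mu(1+2\Z_2)=\kappa(2)=2\kappa(\sqrt2)\equiv2\pmod4 .
\]

\emph{The case of odd $p$.} Let $F_0=\Q(\cos(2\pi/p))$ and
\[
u_a=(1-\omega_1^a)(1-\omega_1^{-a})\in F_0,\qquad1\leq a\leq(p-1)/2 .
\]
We claim that these are independent in $F^\times/(F^\times)^p$.

First, an element $u\in F_0$ which is a $p$-th power in $F$ is one in
$F_0$. Otherwise $x^p-u$ is irreducible over $F_0$, and a root in $F$
generates an extension of degree $p$. This extension is Galois since
$F/\Q$ is abelian, so it contains $\omega_1$. That is impossible, because
$\omega_1$ has degree $2$ over $F_0$.

Now suppose $\prod u_a^{n_a}$ is a $p$-th power in $F_0$. Each $u_a$
generates the prime ideal above $p$, so $p\mid\sum n_a$. It follows that
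$\prod_{a\geq2}(u_a/u_1)^{n_a}$ is the $p$-th power of a unit. The
$u_a/u_1$ are the squares of the $(p-3)/2$ standard cyclotomic units. By
Kummer's formula \cite[Theorem 8.2]{Ws}, those units and $-1$ generate a
subgroup of the units of $F_0$ whose index is the class number. As $p$ is
a Vandiver prime, they form a basis of the units modulo $p$-th powers.
So $p$ divides every $n_a$, proving the claim.

By Kummer theory there is $g\in\Gal(\Qb/F)$ with $\kappa_g(u_1)\equiv1$
and $\kappa_g(u_a)\equiv0\pmod p$ for $a\geq2$. Each $u_a$ is positive,
and using its real roots gives $\kappa_{c_1gc_1}(u_a)=-\kappa_g(u_a)$.
Since $\sigma=(c_1gc_1)g^{-1}$, we get $\kappa(u_a)=-2\kappa_g(u_a)$. The
two factors of $u_a$ differ by a root of unity, so
$\kappa(1-\omega_1^{\pm a})=-\kappa_g(u_a)$. Hence
\[
m_j\equiv\frac12\sum_{a=1}^{p-1}a^{2j}\kappa(1-\omega_1^a)\equiv-1\pmod p.
\qedhere
\]
\end{proof}

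We fix such a $c_2$ from now on.

\subsection{Construction of the Map.}

We use three known results.
\begin{enumerate}\itemsep -1pt
\item The $E_\infty$ map $K(\Qb)\to ku$ given by $\Qb\subset\C$ is a
$p$-adic equivalence \cite{Su1,Su2}. Thus $L_{K(1)}K(\Qb)\simeq KU_p$.
\item The space of $E_\infty$ automorphisms of $KU_p$ is homotopy
discrete, and the action on $\pi_2$ identifies it with $\Z_p^\times$
\cite{GH}.
\item With $\Z/2$ acting by conjugation, $KU^{h\Z/2}\simeq KO$. If $\Z/2$
acts on $S^1$ by reflection, the spectrum of based maps from $S^1$ to
$KU$ is equivariantly equivalent to $\Sigma KU$. This last statement is
Real Bott periodicity \cite{At}.
\end{enumerate}

\begin{proposition}\label{residue}
There is a homotopy commutative square of spectra
\[
\begin{CD}
K(\Q)@>{\partial}>>\Sigma KO_p\\
@VVV @VV{c}V\\
K(F)@>{\partial_\C}>>\Sigma KU_p
\end{CD}
\]
with the following properties.

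(a) The composite of $\partial$ with the unit map of $K(\Q)$ is null.

(b) Let $\chi$ be a one-dimensional character of a finite $p$-group $H$,
regarded as a class in $K(F)^0(BH)$ and in $KU_p^0(BH)$. For
$u\in F^\times=\pi_1K(F)$,
\[
\partial_\C(u\cdot\chi)=\kappa(u)\,\chi\quad\text{in }KU_p^0(BH).
\]
\end{proposition}

\begin{proof}
The infinite dihedral group $\Gamma=\Z/2*\Z/2$ acts on $\Qb$ through
$c_1$ and $c_2$. By (1), it acts on $KU_p$ by $E_\infty$ maps. On
$\pi_2=\varprojlim\mu_{p^r}$ both generators act by $-1$. By (2), the
whole action is pulled back from conjugation along the map
$\Gamma\to\Z/2$ whose kernel $\Z$ is generated by the product $\sigma$ of
the two generators.

We therefore have compatible ring maps
\begin{align*}
K(F)&\longrightarrow KU_p^{h\Z}=\Map(S^1_+,KU_p),\\
K(\Q)&\longrightarrow KU_p^{h\Gamma}=\Map(S^1_+,KU_p)^{h\Z/2},
\end{align*}
where $\Z/2$ acts on $S^1=B\Z$ by reflection. Separate the constant maps
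from the based maps. By (3), the two targets become
$KU_p\vee\Sigma KU_p$ and $KO_p\vee\Sigma KO_p$. Let $\partial_\C$ and
$\partial$ be the projections to the second summands. The unit lies in
the first summand, which proves (a).

For (b), recall that $KU_p^1(BH)=0$ \cite{AtSe}. So the image of $\chi$
in $KU_p^0(BH\times S^1)$ is the pull-back of $\chi$ from $BH$. The image
of $u$ lies in
\[
\pi_1(KU_p^{h\Z})=H^1(\Z;\varprojlim\mu_{p^r}).
\]
It can be computed on $B\GL_1(\Qb)$, whose $p$-completion is
$K(\varprojlim\mu_{p^r},2)$ and carries $\pi_2$. There it is the image of
$u$ under the connecting maps of the sequences
$1\to\mu_{p^r}\to\Qb^\times\to\Qb^\times\to1$. This is $\kappa(u)$ up to
a universal sign, which we absorb into $\partial$ and $\partial_\C$.
Multiplying the two images gives (b).
\end{proof}

\section{The Torsion Class.}

Fix $k,l$ as in Theorem \ref{detect}, and put $d=k+l+1$.

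\subsection{Definition.}

Let $\cC$ be the $d$-dimensional cobordism category with free boundary
\cite{Ge}. Its objects are compact $(d-1)$-manifolds with boundary. A
morphism from $Y_0$ to $Y_1$ is a compact $d$-manifold whose boundary
consists of $Y_0$, $Y_1$ and a free part. Up to equivalence, the space of
$j$-simplices of its nerve classifies chains of $j$ composable
cobordisms. A compact $d$-manifold is an endomorphism of the empty
object. Hence a $(k,l)$-bundle $E\to X$ gives a map
$a_E:X\to\Omega B\cC$.

Send a chain $(W_1,\dots,W_j)$ starting at $Y_0$ to the filtered complex
with terms $C_*(W_1\cup\dots\cup W_i,Y_0;\Q)$. This defines a simplicial
map to Waldhausen's $S_\bullet$-construction on perfect complexes, and so
a map
\[
\eu:\Omega B\cC\longrightarrow\Omega^\infty K(\Q).
\]
The composite $\eu\circ a_E$ is the family of classes $[C_*(E_x;\Q)]$.

\begin{theorem}[Raptis--Steimle \cite{RS}]\label{RS}
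Up to homotopy, $\eu$ factors through the unit map
$\Omega^\infty\Sigma^\infty S^0\to\Omega^\infty K(\Q)$.
\end{theorem}

In detail, \cite{RS} extends the B\"okstedt--Madsen map \cite{BM} to a
map $\Omega B\cC\to A(BO(d))$, given by the same simplicial formula with
spaces in place of chains. Under Genauer's equivalence
$\Omega B\cC\simeq\Omega^\infty\Sigma^\infty BO(d)_+$, it is identified
there with the unit map. Composing with $A(BO(d))\to A(*)\to K(\Q)$ gives
the statement above. It is a form of the smooth index theorem of
\cite{DWW}.

By Theorem \ref{RS} and Proposition \ref{residue}(a), the map
$\partial\circ\eu$ is null-homotopic. Fix a null-homotopy $\nu$.

Let $o:X\to B\Z/2$ classify the local system $H_k(E_x;\Z)$. Truncation
gives a natural cofiber sequence
\[
H_k(E_x;\Q)[k]\longrightarrow C_*(E_x;\Q)\longrightarrow\Q .
\]
It defines a homotopy $h_E$ from $\eu\circ a_E$ to $e\circ o$. Here
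$e:B\Z/2\to\Omega^\infty K(\Q)$ is the class of $\Q$ plus that of the
sign representation placed in degree $k$. By the completion theorem
\cite{AtSe}, $KO_p^1(B\Z/2)=0$. Fix a null-homotopy $\nu'$ of
$\partial\circ e$.

\begin{definition}
The homotopies $\nu\circ a_E$, $\partial\circ h_E$ and $\nu'\circ o$ form
a loop of maps $X\to\Omega^\infty\Sigma KO_p$, that is, an element of
$KO_p^0(X)$. Its component in $[X,BO_p]$ is the \emph{torsion class}
$\theta(E)$.

For odd $p$, put $\Theta(E)=\theta(E)$. For $p=2$, let $\Theta(E)$ be
$\theta(E)$ plus the reduced class of the line bundle with first
Stiefel--Whitney class $w_1(\theta(E))+o$.
\end{definition}

The construction applies to the universal bundle, so $\theta$ and
$\Theta$ are natural and invariant under isomorphism. They agree when $X$
is simply connected. For $p=2$ we have $w_1(\Theta(E))=o$.

\subsection{Bundles with Finite Structure Group.}

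Let $H$ be a finite abelian $p$-group.

\subsubsection{Equivariant Reidemeister torsion.}\label{classical}

Let $(W,Y)$ be a compact pair of smooth $H$-manifolds. Choose an
equivariant smooth triangulation in which each simplex $\Delta$ is fixed
pointwise by its stabilizer $H_\Delta$ \cite{Il}. For a character $\chi$
of $H$, the $\chi$-part of $C_*(W,Y;F)$ has one basis vector
\[
\sum_{h\in H/H_\Delta}\chi(h)^{-1}h\Delta
\]
for each orbit of simplices not in $Y$ with $\chi(H_\Delta)=1$. This
gives a \emph{preferred generator} of its determinant line, defined up to
roots of unity.

As in the classical theory \cite{Ro}, this generator is unchanged by
subdivision, since an open simplex and all its pieces have the same
stabilizer. By the uniqueness of equivariant triangulations \cite{Il}, it
is preserved by equivariant diffeomorphisms. It is multiplicative in the
exact sequence of a triple.

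If the $\chi$-part is acyclic, its determinant line is canonically $F$.
The preferred generator is then a number $\tau_\chi(W,Y)\in F^\times$, the
Reidemeister torsion. Since $\kappa$ kills roots of unity,
$\kappa(\tau_\chi)$ is well defined.

\subsubsection{Cutting and pasting.}

Define $\cC^H$ like $\cC$, using $H$-manifolds and equivariant
diffeomorphisms. A compact $d$-dimensional $H$-manifold $W$ has a class
$[W]\in\pi_1B\cC^H$. If an invariant hypersurface $Y$, transverse to the
boundary, cuts $W$ into invariant pieces $W_1$ and $W_2$, then
\begin{equation}\label{cut}
[W]=[W_1]-[Y\times I]+[W_2].
\end{equation}
To see this, view $Y\times I$ as a morphism $\iota:\emptyset\to Y$ and as
a morphism $\iota':Y\to\emptyset$, the other end being free. Then, writing
paths from left to right,
\[
W_1W_2=(W_1\iota')(\iota\iota')^{-1}(\iota W_2)
\]
in the fundamental groupoid. The case $Y=\emptyset$ shows that these
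classes commute, which justifies the additive notation.

\begin{proposition}\label{finite}
Let $M$ be a compact $d$-dimensional $H$-manifold with the homology of
$S^k$. Suppose that $H$ acts trivially on homology and that $[M]=0$ in
$\pi_1B\cC^H$. Then, modulo constants,
\[
c\,\theta(EH\times_HM)=\pm\sum_{\chi\neq1}\kappa(\tau_\chi(M))\,\chi
\quad\text{in }KU_p^0(BH).
\]
The sign depends only on conventions.
\end{proposition}

\begin{proof}
An $H$-action on a chain of cobordisms gives a family of such chains over
$BH$, and likewise for filtered complexes. Taking chains commutes with
forming these families. So there is a commutative square
\[
\begin{CD}
\Omega B\cC^H@>{\eu^H}>>\Omega^\infty K(\Q[H])\\
@VVV @VV{b}V\\
\Map(BH,\Omega B\cC)@>{\eu}>>\Map(BH,\Omega^\infty K(\Q)).
\end{CD}
\]
Write $E=EH\times_HM$. The left arrow sends $M$ to $a_E$.

Choose a path $\gamma$ in $\Omega B\cC^H$ from the base point to $M$. We
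form a loop $t\in K_1(\Q[H])$ from three paths. The first is
$\eu^H(\gamma)$, which ends at $[C_*(M;\Q)]$. The second is the truncation
path from there to $[\Q]+[\Q[k]]$; its image under $b$ is $h_E$. The third
is a path in $\Omega^\infty K(\Q)$ back to the base point, which exists
because $k$ is odd.

The null-homotopy $\nu$ is defined on all of $\Omega B\cC$. Evaluating it
along $\gamma$ shows that $\nu\circ a_E$ is homotopic, rel endpoints, to
the reverse of $\partial b\eu^H(\gamma)$ followed by a path that is
constant over $BH$. The path $\nu'\circ o$ is also constant over $BH$,
since $o$ is trivial. Hence $\theta(E)=\pm\partial b(t)$ modulo constants.

Let $(t_\chi)$ be the image of $t$ in
$K_1(F[H])=\bigoplus_\chi F^\times$. Over $F$, the class $b(t)$ becomes
$\sum_\chi t_\chi\cdot\chi$. Proposition \ref{residue}(b) gives
\[
c\,\partial b(t)=\sum_\chi\kappa(t_\chi)\,\chi .
\]
The term $\chi=1$ is constant. It remains to identify $t_\chi$ for
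$\chi\neq1$.

The number $t_\chi$ is the holonomy, around $t$, of the determinant line
of the $\chi$-part. Up to homotopy, $\gamma$ is a finite sequence of
elementary moves on words in cobordisms: applying an equivariant
diffeomorphism, composing or decomposing cobordisms, and inserting or
cancelling a cobordism next to its formal inverse. By \S\ref{classical},
each move respects the preferred generators. Transport along $\gamma$
therefore carries $1$ to the preferred generator for $M$, up to a root of
unity. For $\chi\neq1$, the rest of the loop is the canonical
trivialization of the determinant of an acyclic complex. Thus
$t_\chi=\tau_\chi(M)$ up to a root of unity.
\end{proof}

\section{The Torsion of a Model Tube.}

Let $M$ be a model tube of type $(k,l)$, with $k=2n+1$. Let $T$ be the
standard maximal torus of $SO(k)\times SO(l)$. As representations of $T$,
write
\[
V=\R^k=V_0\oplus\R,\qquad V_0=\ell_1\oplus\dots\oplus\ell_n,\qquad
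U=\R^l\oplus\R,
\]
where the $\ell_i$ are the first $n$ coordinate characters. For $r\geq1$,
let $H_r\subset T$ be the subgroup of elements of order dividing $p^r$.

\subsection{Restriction to Finite Subgroups.}

\begin{lemma}\label{null}
$[M]=0$ in $\pi_1B\cC^{H_r}$.
\end{lemma}

\begin{proof}
First, $[S(\ell_i)\times N]=0$ for every compact $H_r$-manifold $N$ of
dimension $d-1$. Cut the circle at $2p^r$ equally spaced points, and
group the arcs alternately. Let $O$ be one orbit in the circle. Each of
the two pieces is $O\times I\times N$, and they meet along two copies of
$O\times N$. So (\ref{cut}) gives zero.

Next, $[S(V_0)\times N]=0$ for every $N$ of the appropriate dimension.
This follows by induction on the number of summands, using (\ref{cut}) and
\[
S(\ell\oplus V')=\bigl(S(\ell)\times D(V')\bigr)
\cup_{S(\ell)\times S(V')}\bigl(D(\ell)\times S(V')\bigr).
\]

Finally, both the disc and the handle of $M$ are copies of
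$B=D(V\oplus U)$. Cutting between them, and then cutting $S(V)$ along its
equator, gives
\begin{align*}
[M]&=2[B]-[S(V)\times D(U\oplus\R)]\\
&=2[B]-\bigl(2[B]-[S(V_0)\times D(U\oplus\R^2)]\bigr)=0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{Rtorsion}
There is a sign $\epsilon$, independent of $r$, with the following
property. Up to roots of unity,
\[
\tau_\chi(M)=(1-\omega_r^a)^\epsilon\quad\text{if }\chi=\ell_i^a,\
1\leq i\leq n,\ p^r\nmid a,
\]
and $\tau_\chi(M)=1$ for every other nontrivial character $\chi$ of $H_r$.
\end{lemma}

\begin{proof}
A linear disc collapses equivariantly to its center. By multiplicativity
and excision, $\tau_\chi(M)=\tau_\chi(D(V),S(V))$ for $\chi\neq1$.

The pair $(D(V),S(V))$ is the product of $(I,\partial I)$ and the pairs
$(D(\ell_i),S(\ell_i))$. Decompose each open disc into its center, $p^r$
radii and $p^r$ sectors. The $\chi$-part of the product complex vanishes
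unless $\chi=\prod\ell_i^{a_i}$. In that case it is the tensor product of
the corresponding parts of the factors, with the product basis.

If $p^r\nmid a_i$, the $i$-th factor is $F\to F$ in degrees $2$ and $1$.
Its differential is $1-\omega_r^{a_i}$ up to a root of unity. So it is
acyclic, and has Euler characteristic $0$. If $p^r\mid a_i$, the factor
has Euler characteristic $1$. The interval has Euler characteristic $-1$.

When $C$ is acyclic, the torsion of $C\otimes C'$ is that of $C$ raised
to the Euler characteristic of $C'$. The result is therefore $1$ when two
or more factors are acyclic, and as stated when exactly one is.
\end{proof}

\subsection{Proof of Theorem \ref{detect}.}

\subsubsection{The Chern character.}

Let $E_T=ET\times_TM$. Since $T$ is connected, it acts trivially on the
homology of $M$. Proposition \ref{finite} and the last two lemmas give
\[
c\,\theta(E_T)|_{BH_r}=
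\pm\sum_{i=1}^n\ \sum_{a=1}^{p^r-1}\kappa(1-\omega_r^a)\,(\ell_i^a-1),
\]
with a sign independent of $r$.

By \cite{AtSe}, $KU_p^0(BH_r)=R(H_r)\otimes\Z_p$, and the inverse limit
of these rings is the power series ring $KU_p^0(BT)$. Comparing with
(\ref{measure}), we obtain
\[
c\,\theta(E_T)=\pm\sum_{i=1}^n\int_{\Z_p}(\ell_i^a-1)\,d\mu(a),
\]
where $\ell^a=\sum_j\binom aj(\ell-1)^j$. Let $x_i$ be the first Chern
class of $\ell_i$. The component of the Chern character in degree $4j>0$
is then
\begin{equation}\label{chern}
\ch_{2j}(c\,\theta)=\pm2m_j\sum_{i=1}^n\frac{x_i^{2j}}{(2j)!}
=\pm m_j\ch_{2j}(V\otimes\C).
\end{equation}
The $\Q_p$-cohomology of $BSO(k)\times BSO(l)$ injects into that of $BT$.
So (\ref{chern}) holds for every bundle with fiber $M$ and structure
group $SO(k)\times SO(l)$. In particular, it holds for the model bundle
pulled back to the oriented Grassmannian $\Gr^+_{k,l}$, where
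$\Theta=\theta$.

\subsubsection{Homotopy groups.}

Let $0<i<\min(k,l)$. The group $\pi_iBO$ is $\Z$ if $4\mid i$, is $\Z/2$
if $i\equiv1,2\pmod8$, and vanishes otherwise.

For $i=4j$, the Chern character is injective on $\pi_iBO_p$. By
(\ref{chern}), $\Theta$ acts on $\pi_i$ as multiplication by $\pm m_j$.
This is a unit by Lemma \ref{choice}. For odd $p$ nothing else needs to
be checked.

Let $p=2$. For $j\geq1$, the generators of $\pi_{8j+1}BO$ and
$\pi_{8j+2}BO$ are the composites of a generator of $\pi_{8j}BO$ with the
Hopf maps $\eta$ and $\eta^2$. So $\Theta$ is bijective on these groups
as well. It is bijective on $\pi_1$ because $w_1(\Theta)=o$, which is the
first Stiefel--Whitney class of the tautological bundle.

For $\pi_2$, lift $\Theta$ to a map $\Gr^+_{k,l}\to BSO_2$. The group
$H^4(-;\Z_2)$ of both spaces is free on the Pontryagin class $p_1$, and
(\ref{chern}) gives $\Theta^*p_1=\pm m_1p_1$. Since $p_1$ reduces to
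$w_2^2$ modulo $2$, we have $\Theta^*(w_2^2)=w_2^2\neq0$. Hence
$\Theta^*w_2=w_2$, and $\Theta$ is bijective on $\pi_2$.

This proves Theorem \ref{detect}, and with it Theorems \ref{thmA} and
\ref{thmB}. \qed

\end{document}
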